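# Effective CP violation in the Standard Model to all orders in the derivative expansion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We bound the CP violation that the CKM matrix induces in the bosonic sector of the Standard Model when the quarks are integrated out. No expansion is made in derivatives, fields or Yukawa couplings. For an electroweak transition that starts from the symmetric vacuum, the CP-odd quark currents after a time $t$ are ultraviolet finite, and their strength is bounded by an explicit multiple of $J m_b^4m_s^2m_c^2\,t^8$. It is also bounded by the full Jarlskog product times $t^{12}$. An exactly solvable background shows that these powers are optimal, and that the Yukawa-independent strength $J$ suggested by Smit is reached for $t\gtrsim1/m_s$. For static SU(2)-Higgs fields at any temperature $T>0$, the CP-odd free energy per unit volume is at most $0.076\,Jm_b^4m_s^2m_c^2/T^4$ in a large volume, however strong the gauge field.

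## 1. Introduction

The CP violation seen in the laboratory is accounted for by the phase of the Cabibbo-Kobayashi-Maskawa (CKM) matrix [1]. Whether this phase mattered in the early universe depends on how strongly it acts on the gauge and Higgs fields, whose motion changes the baryon number. The traditional measure of this strength is [2, 3]

$$
\delta_{12}=J\Delta_u\Delta_d\approx10^{-22},\qquad
\Delta_u=(\lambda_t^2-\lambda_c^2)(\lambda_t^2-\lambda_u^2)(\lambda_c^2-\lambda_u^2),\tag{1.1}
$$

where the $\lambda$ are Yukawa couplings, $\Delta_d$ is the same product for $b,s,d$, and $J\approx3\times10^{-5}$ is the modulus of Jarlskog's invariant. At temperature $T$ one multiplies (1.1) by the twelfth power of the Higgs field over $T$.

In cold electroweak baryogenesis [4] the transition takes place at zero temperature, and this estimate is not obviously applicable. Smit [5] examined the effective action obtained by integrating out the fermions, using Salcedo's derivative expansion [6]. He found no CKM CP violation through fourth order. He also observed that the coefficients are homogeneous in the Yukawa couplings, and suggested that the strength in higher orders is $J$, some $10^{17}$ times larger than (1.1).

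The sixth order has since been calculated [7, 8], and its coefficient is indeed of order $J/m_c^2$. The parity-odd term reported in [7] was not confirmed [8, 9, 10], and such terms start at eighth order [9]. Brauner et al. [10] obtained the temperature dependence at sixth order and a further part of the eighth order. The coefficients grow with inverse powers of the light quark masses, so at zero temperature the expansion is of no help for fields of electroweak size. It is also singular at the zeros of the Higgs field, where the winding number changes.

Conclusions about the transition have therefore rested on extrapolation. Simulations with the term of [7] gave a large asymmetry [11]. Inserting an effective fermion temperature into the coefficients of [10] gave a negligible one [12]. Shuryak and Zahed [13] kept only diagonal matrix elements in a basis of Dirac eigenmodes, and found a crossover from Smit's estimate to (1.1) as the momentum scale rises.

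In this article we obtain inequalities for the complete quark loop, valid in all smooth backgrounds. They involve $\delta_{12}$ and

$$
\delta_8=J\Delta_d\,(\lambda_c^2-\lambda_u^2)\le J\lambda_b^4\lambda_s^2\lambda_c^2 .\tag{1.2}
$$

If the length of the Higgs doublet does not exceed $\bar\varphi$, the CP-odd effect on the quarks after a time $t$ is bounded by explicit multiples of both $\delta_8(\bar\varphi t)^8$ and $\delta_{12}(\bar\varphi t)^{12}$. In equilibrium the same holds with $1/T$ in place of $t$. The GIM cancellations make these products of masses unsurprising in perturbation theory. What is new is that they bound the sum of all orders, parity-even and parity-odd, including backgrounds with Higgs zeros and level crossings.

In section 2 we derive an exact representation for CP-odd functions of the Yukawa matrices, and in section 3 we apply it to the real-time evolution of the quarks. Section 4 contains the solvable example and numerical values. The free energy is treated in section 5, and section 6 gives our conclusions. Two operator estimates are derived in the appendices.

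## 2. Invariant functions of the Yukawa matrices

Let $\Lambda_R$, $R=u,d$, be the Yukawa matrices and $H_R=\Lambda_R\Lambda_R^\dagger$. After a sum over families, the quantities of interest are functions $F(H_u,H_d)$ that do not change when both arguments are conjugated by the same unitary matrix. We take $F$ to be defined for all non-negative pairs and six times continuously differentiable, with values in a Banach space. A CP transformation of the fields and the state is equivalent to complex conjugation of the Yukawa matrices (see e.g. [8]), so the CP-odd part is

$$
F^-=\tfrac12\left[F(H_u,H_d)-F(H_u^*,H_d^*)\right].\tag{2.1}
$$

For polynomial $F$ it is well known that $F^-$ contains the factor $\delta_{12}$ [2, 14]. We need a formula for the quotient that uses $F$ only at non-negative matrices, because that is where unitarity is available.

The function $F^-$ is itself invariant, and it vanishes on real pairs. For $H_u={\rm diag}(x_1,x_2,x_3)$ it therefore vanishes in each of the following cases:

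1. $H_d$ is real.
2. One off-diagonal element of $H_d$ is zero, since the other two can then be made real by rephasing.
3. Two of the $x_i$ are equal, since a rotation in the degenerate plane then leads to case 2.

At the physical point $x=(\lambda_u^2,\lambda_c^2,\lambda_t^2)$ we choose phases such that

$$
{\rm Im}\,(H_d)_{12}=\eta a_1,\qquad (H_d)_{23}=a_2,\qquad (H_d)_{13}=a_3,
$$

with $a_k\ge0$ and $\eta=\pm1$. Jarlskog's identity $|\det[H_u,H_d]|=2J\Delta_u\Delta_d$ [2] then reads

$$
a_1a_2a_3=J\Delta_d .\tag{2.2}
$$

Let $p_1,p_2,p_3$ be the rank-one projectors onto $(1,i\eta,0)$, $(0,1,-1)$ and $(1,0,-1)$, and put

$$
H_d(s)=H_d+2\sum_{k=1}^3s_ka_kp_k,\qquad0\le s_k\le1 .\tag{2.3}
$$

These matrices are non-negative. Since $0\le H_d\le\lambda_b^2$ implies $a_k\le\lambda_b^2/2$, they are also at most $4\lambda_b^2$.

On the face $s_1=1$ the matrix $H_d(s)$ is real. On the faces $s_2=1$ and $s_3=1$ its 23 or 13 element is zero. Hence $F^-$ vanishes on all three faces, and integrating once in each $s_k$ gives

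$$
F^-=-8J\Delta_d\,g(x),\qquad
g(x)=\int_{[0,1]^3}d^3s\;\big(\partial_{p_1}\partial_{p_2}\partial_{p_3}F^-\big)\big({\rm diag}\,x,H_d(s)\big),\tag{2.4}
$$

where $\partial_{p_k}$ differentiates with respect to $H_d$ in the direction $p_k$.

By case 3, $g$ vanishes whenever two of its arguments coincide. It is therefore $(x_2-x_1)$ times an average of $\partial g/\partial x_2$, with the second argument ranging over $[x_1,x_2]$. Alternatively we can first use the two zeros in the third argument. By the remainder formula for linear interpolation, $g$ is $\frac12(x_3-x_1)(x_3-x_2)$ times an average of $\partial^2g/\partial x_3^2$, with the third argument ranging over $[x_1,x_3]$. This derivative still vanishes at $x_2=x_1$, so the first step can be applied to it.

Let us write

$$
F^{(4)}=\partial_{x_2}\partial_{p_1}\partial_{p_2}\partial_{p_3}F,\qquad F^{(6)}=\partial_{x_3}^2F^{(4)} .
$$

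We have obtained the exact representations

$$
F^-=-8\,\delta_8\,\big\langle(F^-)^{(4)}\big\rangle=-4\,\delta_{12}\,\big\langle(F^-)^{(6)}\big\rangle ,\tag{2.5}
$$

in which the brackets are averages with positive weights of total mass one. Inserting (2.1),

$$
\|F^-\|\le8\,\delta_8\sup\|F^{(4)}\|,\qquad\|F^-\|\le4\,\delta_{12}\sup\|F^{(6)}\| .\tag{2.6}
$$

The suprema are over all rank-one projectors $p_k$ and over pairs with

$$
0\le H_u\le\lambda_t^2,\qquad(H_u)_{22}\le\lambda_c^2,\qquad0\le H_d\le4\lambda_b^2 .\tag{2.7}
$$

The derivatives with respect to $x_2$ and $x_3$ are also along rank-one projectors, now in $H_u$.

## 3. Application to the Standard Model

We place the quarks in a periodic box of volume $L^3$, in smooth classical gauge and Higgs fields, and use the temporal gauge. The fields need not satisfy any equation of motion. The one-particle Hamiltonian for the doublets $Q$ and the singlets $u,d$ is

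$$
h=\begin{pmatrix}h_Q&\varphi_u\Lambda_u&\varphi_d\Lambda_d\\ \Lambda_u^\dagger\varphi_u^\dagger&h_u&0\\ \Lambda_d^\dagger\varphi_d^\dagger&0&h_d\end{pmatrix},\qquad
h_Q=i\boldsymbol\sigma\cdot\mathbf D_Q,\qquad h_R=-i\boldsymbol\sigma\cdot\mathbf D_R .\tag{3.1}
$$

Here $\varphi_d=\varphi=(\varphi_1,\varphi_2)^T$ is the Higgs doublet and $\varphi_u=(\varphi_2^*,-\varphi_1^*)^T$, so that $\varphi_R^\dagger\varphi_{R'}=|\varphi|^2\delta_{RR'}$. The projectors onto the three blocks are $P_Q,P_u,P_d$. We assume $|\varphi|\le\bar\varphi$ between times $0$ and $t$, and put

$$
\tau=\bar\varphi\,t .
$$

The one-particle density matrix evolves as $\rho(t)=U(t,0)\rho_0U(0,t)$, where $U$ is generated by $h$ and $0\le\rho_0\le1$. Our only further assumption is that $\rho_0$ is block diagonal, independent of the Yukawa couplings, and proportional to the unit matrix in family space. This holds for the vacuum of the symmetric phase, and also for its thermal states.

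The quarks act back on the bosonic fields through the family traces

$$
r_X={\rm tr_f}\,P_X\rho P_X\quad(X=Q,u,d),\qquad s_R={\rm tr_f}\,\Lambda_RP_R\,\rho P_Q .\tag{3.2}
$$

The diagonal of the kernel of $r_X$ gives the gauge currents, and that of $s_R$ gives the force on the Higgs field. These are the first variations of the one-loop effective action on the closed time path [15]. They are also the terms evaluated in simulations with dynamical fermions [16].

It is convenient to unfold the closed path onto $0\le z\le2t$, with physical time $|z-t|$. For $z\ge z'$ define

$$
\mathcal U(z,z')=\begin{cases}U(z-t,0)\,\rho_0\,U(0,t-z'),&z'<t<z,\\ U(|z-t|,|z'-t|),&\text{otherwise.}\end{cases}\tag{3.3}
$$

Then $\rho(t)=\mathcal U(2t,0)$ and $\|\mathcal U\|\le1$. Let $G=P_Q\,\mathcal UP_Q$, and let $G_0,S_u,S_d$ be the three diagonal blocks of $\mathcal U$ at zero Yukawa coupling. The latter contain the full gauge field and are trivial in family space.

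We introduce vertices $w_R(z)={\rm sign}(z-t)\,\varphi_R$. In the products below, all vertices are integrated along the path in the order in which they are written. Duhamel's formula gives

$$
P_R\,\mathcal UP_Q=-i\Lambda_R^\dagger S_Rw_R^\dagger G,\qquad P_Q\,\mathcal UP_R=-iGw_RS_R\Lambda_R,\tag{3.4}
$$

$$
G=G_0-\sum_RG_0\,w_RH_RS_Rw_R^\dagger\,G .\tag{3.5}
$$

A similar elimination of the singlets is used in the euclidean calculations [8, 9, 13]. Equation (3.5) is of Volterra type, so its iteration converges in norm and $G$ is an entire function of $H_u$ and $H_d$. In terms of $G$,

$$
r_Q={\rm tr_f}\,G,\qquad r_R=3S_R-{\rm tr_f}\,H_RS_Rw_R^\dagger Gw_RS_R,\qquad s_R=-i\,{\rm tr_f}\,H_RS_Rw_R^\dagger G,\tag{3.6}
$$

all evaluated between $0$ and $2t$. These are invariant functions of the kind considered in section 2.

By (3.5), the derivative of $G$ along a projector $p$ in $H_R$ is $-G\,w_R\,pS_Rw_R^\dagger\,G$. Its $N$-th derivative is therefore a sum of $N!$ chains

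$$
\pm\,G\,(w\,pSw^\dagger)\,G\cdots G\,(w\,pSw^\dagger)\,G,\tag{3.7}
$$

each with $2N$ vertices. Every $G$ in (3.7) is the exact propagator. For non-negative $H_R$ it is a block of (3.3), with $\Lambda_R=H_R^{1/2}$, and so has norm at most one.

A chain thus has norm at most $(2\tau)^{2N}/(2N)!$, and the family trace costs a factor 3. Using (2.6) with $N=4$ and $N=6$, we find

$$
\boxed{\;\|r_Q^-\|\le\min\left\{\frac{128}{35}\,\delta_8\tau^8,\ \frac{256}{3465}\,\delta_{12}\tau^{12}\right\}.}\tag{3.8}
$$

This bounds the CP-odd part of the occupation number of every doublet mode, summed over families. It is independent of the gauge fields, the gradients and the volume. The derivation also allows a Higgs field that is only piecewise continuous in time, and $\tau$ may be replaced by $\int_0^t dt'\sup_{\mathbf x}|\varphi|$.

To bound a current we must sum over the infinitely many modes of the Dirac sea, which requires the trace norm. We write $\|A\|_n=({\rm Tr}|A|^n)^{1/n}$. The required convergence comes from the rapid oscillation of a chirality flip at high momentum.

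In a chain, select the four vertices $w^\dagger$ that belong to $p_1,p_2,p_3$ and to the $x_2$ derivative. No two of them are adjacent. With the other vertices fixed, each can be integrated between its neighbours $z_\pm$, giving an operator

$$
K=\int_{z_-}^{z_+}dz\;S_R(z_+,z)\,w_R^\dagger(z)\,p\,P_Q\,\mathcal U(z,z_-).\tag{3.9}
$$

The four intervals do not overlap. In appendix B we show that

$$
\prod_{j=1}^4\|K_j\|_4\le\frac{4}{9\pi}\,\theta(qL/3)\,L^3q^3\tau^4 .\tag{3.10}
$$

The finite-volume factor is $\theta(y)=\sum_{\mathbf n\in\mathbb Z^3}e^{-y|\mathbf n|}$, which decreases to 1 as $y\to\infty$. The quantity $q$ is a momentum scale of the background,

$$
q=\frac5{2t}+\sqrt{\bar B}+\frac12\left(\frac{\bar D}{\bar\varphi}+\lambda_*\bar\varphi+\bar Et\right),\qquad\lambda_*=\max(\lambda_c,2\lambda_b).\tag{3.11}
$$

Here $\bar D=\sup\big(|\partial_t\varphi|+\sum_i|D_i\varphi|\big)$. The numbers $\bar B$ and $\bar E$ are the suprema of $\|\boldsymbol\sigma\cdot\mathbf B_R\|$ and $\|\boldsymbol\sigma\cdot\mathbf E_R\|$, where $\mathbf B_R,\mathbf E_R$ are the hypercharge plus colour fields felt by the singlets, with couplings absorbed. The SU(2) field enters only through $\bar D$.

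By Hölder's inequality for operator norms [17], (3.10) bounds the trace norm of the integrand, apart from the remaining $2N-4$ vertices. Their ordered integral contributes at most $(2\tau)^{2N-4}/(2N-4)!$, and the family trace does not increase the trace norm. The bound passes to the integrals and to the averages (2.5), as is seen by pairing with operators of finite rank. We conclude that $r_Q^-$ is of trace class, with

$$
\boxed{\;\frac{\|r_Q^-\|_1}{L^3}\le\theta(qL/3)\,q^3\min\left\{\frac{512}{9\pi}\,\delta_8\tau^8,\ \frac{512}{63\pi}\,\delta_{12}\tau^{12}\right\}.}\tag{3.12}
$$

A component of the SU(2) current corresponds to a spin-isospin matrix of norm $\frac12$. Its CP-odd part therefore needs no regularization, and it obeys

$$
\int d^3x\,|j_a^{\mu\,-}|\le\tfrac12\|r_Q^-\|_1 .\tag{3.13}
$$

The other sources in (3.6) contain an explicit $H_R$, and their derivatives consist of two groups of terms.

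- If all derivatives act on $G$, we write $H_R=\Lambda_R\Lambda_R^\dagger$ and use (3.4) to absorb the outer vertices into blocks of $\mathcal U$. This gives $N!$ chains with $2N$ vertices. For $s_R$ one factor $\Lambda_R$ is left over.
- If one derivative acts on the explicit $H_R$, we get at most $N!$ chains. They have $2N$ vertices for $r_R$ and $2N-1$ for $s_R$.

Every such chain still contains one factor of the form (3.9) for each derivative. It follows that (3.8) and (3.12) hold for $r_u^-$ and $r_d^-$ with the right-hand sides doubled. They hold for $s_u^-$ and $s_d^-$ with the right-hand sides multiplied by $\max(\lambda_t,2\lambda_b)+6/\tau$.

## 4. Magnitude of CP violation

We first show that the powers in (3.8) cannot be improved. Let the gauge fields vanish and let the Higgs field be homogeneous. It equals $\bar\varphi\,(0,1)^T$ during the first third of the interval, and $\bar\varphi\,(1,1)^T/\sqrt2$ during the remainder.

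At $\varphi=0$ the zero-momentum modes have zero energy, so they can be occupied at will in a ground state. Among these modes we fill the doublets with isospinor $\chi=(1,i)^T/\sqrt2$ and leave the others empty. We measure the occupation of the zero-momentum doublet with isospinor $\psi=(1,0)^T$, at fixed spin and colour.

Denote the two successive values of $\varphi_R/\bar\varphi$ by $n_{1R}$ and $n_{2R}$, and put $\alpha_R=\tau H_R^{1/2}/3$. The doublet block of the evolution at zero momentum is

$$
U_{QQ}=\sum_{R,R'}n_{2R}\,(n_{2R}^\dagger n_{1R'})\,n_{1R'}^\dagger\cos2\alpha_R\cos\alpha_{R'}-\sum_Rn_{2R}n_{1R}^\dagger\sin2\alpha_R\sin\alpha_R .\tag{4.1}
$$

With $C_R=\cos\alpha_R$, the amplitude is the family matrix

$$
A=\psi^\dagger U_{QQ}\chi=f_u(H_u)+f_d(H_d)+\frac1{\sqrt8}\left[(2C_d^2-1)C_u-i(2C_u^2-1)C_d\right],\tag{4.2}
$$

where the functions $f_R$ will not be needed. The occupation number is ${\rm tr_f}\,AA^\dagger$.

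A trace of a function of $H_u$ times a function of $H_d$ is CP even. Only the interference of the two terms in square brackets is not of this form, and its CP-odd part is ${\rm Im\,tr_f}\,(C_u^2C_dC_uC_d^2)$. Jarlskog's identity, applied to $C_u$ and $C_d$, now gives the exact result

$$
\left|\langle\psi|r_Q^-|\psi\rangle\right|=J\prod_{R=u,d}\ \prod_{i<j}\left|\cos\frac{\lambda_{R,i}\tau}3-\cos\frac{\lambda_{R,j}\tau}3\right| ,\tag{4.3}
$$

where $\lambda_{R,i}$ are the three Yukawa couplings of type $R$. There are three regimes of interest:

- For $\lambda_t\tau\ll1$, (4.3) approaches $\delta_{12}\tau^{12}/18^6$.
- When only the top quark is heavy, $\lambda_b\tau\ll1$, it approaches $[1-\cos(\lambda_t\tau/3)]^2\,\delta_8\tau^8/18^4$.
- For generic $\tau\gg1/\lambda_s$ it is of order $J$.

Both bounds in (3.8) are thus attained up to numerical constants, which we have not tried to optimize.

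This settles the status of the suggestion in [5]. Expression (4.3) is invariant under a common rescaling of the Yukawa couplings, provided the time is rescaled inversely. A strength of order $J$ is therefore possible for arbitrarily small couplings, in a sufficiently slow process. For any given transition, however, (3.8) and (3.12) show that the CP-odd sources vanish at least as fast as the twelfth power of the overall Yukawa scale. This is so even when the initial temperature is zero.

For numerical values we use the parameters of [5]: $J=2.88\times10^{-5}$, and $m_s=0.09$, $m_c=1.26$, $m_b=4.26$ GeV. With $\bar\varphi=174$ GeV this gives

$$
\delta_8\bar\varphi^8\approx1.2\times10^{-4}\ {\rm GeV}^8 .\tag{4.4}
$$

For $m_H=125$ GeV and a large volume, the bounds are as follows.

| $m_Ht$ | $\delta_8\tau^8$ | bound (3.8) | bound (3.12) |
|---|---|---|---|
| 10 | $2.0\times10^{-13}$ | $7.5\times10^{-13}$ | $3.7\times10^{-12}\,q^3$ |
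| 20 | $5.2\times10^{-11}$ | $1.9\times10^{-10}$ | $9.5\times10^{-10}\,q^3$ |

These entries scale as $\bar\varphi^8$, so an overshoot of the Higgs field raises them. At the value of $\bar\varphi$ used here, $\delta_8\tau^8$ does not reach $J$ until $m_Ht\approx100$.

In the simulations of [18] the asymmetry is established at the first minimum of the Higgs oscillation, and a dimensionless CP-violating coupling of at least $3\times10^{-6}$ is needed. For $q$ of order $m_H$ the values in the table lie far below this. This last comparison is only an estimate, since we have bounded the force on the bosonic fields and have not calculated their response.

## 5. The free energy

We now consider time-independent fields with vanishing time components, and quarks in equilibrium at temperature $T$. Their free energy is $\mathcal F=-T\sum_\omega\ln\det(i\omega-h)$, summed over $\omega=(2n+1)\pi T$. In this section we put

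$$
G_0=(i\omega-h_Q)^{-1},\qquad S_R=(i\omega-h_R)^{-1},\qquad G=P_Q(i\omega-h)^{-1}P_Q .
$$

Eliminating the singlets, the dependence on the Yukawa couplings is contained in $\det(1-X)$, with

$$
X=\sum_RG_0\,\varphi_RH_RS_R\varphi_R^\dagger,\qquad G=(1-X)^{-1}G_0 .\tag{5.1}
$$

Both $G_0$ and $S_R$ have finite 4-norm, so $X$ is a Hilbert-Schmidt operator and the regularized determinant $\det_2(1-X)$ exists [17]. The regularization omits only the term linear in $X$, which involves ${\rm tr_f}\,H_R$ and is CP even. The determinant does not vanish, since $i\omega-h$ is invertible, and opposite frequencies give complex conjugate values. Hence

$$
\mathcal F^-=-T\sum_\omega F_\omega^-,\qquad F_\omega=\ln\left|{\det}_2(1-X)\right| ,\tag{5.2}
$$

and $F_\omega$ is a smooth invariant function of non-negative $H_u,H_d$.

For $N\ge2$, its $N$-th derivative is minus the real part of a sum of $(N-1)!$ traces

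$$
{\rm Tr}\left[G\,\varphi\,pS\varphi^\dagger\cdots G\,\varphi\,pS\varphi^\dagger\right].
$$

Self-adjointness gives $\|G\|,\|S_R\|\le1/|\omega|$ in every background. We estimate four of the factors $pS$ in the 4-norm and everything else in the operator norm. Since $p$ has rank one, (A.2) gives, for $N\ge4$,

$$
|F_\omega^{(N)}|\le(N-1)!\,\frac{3\,\theta(\pi TL)L^3}{4\pi}\left(1+\frac{3\bar B}{\pi^2T^2}\right)^{3/2}\frac{\bar\varphi^{2N}}{|\omega|^{2N-3}} .\tag{5.3}
$$

For $n\ge5$ we have $\sum_\omega|\omega|^{-n}<2.01\,(\pi T)^{-n}$. The sum in (5.2) therefore converges absolutely, and (2.6) yields

$$
\boxed{\;\frac{|\mathcal F^-|}{L^3T^4}\le\theta(\pi TL)\left(1+\frac{3\bar B}{\pi^2T^2}\right)^{3/2}\min\left\{0.076\,\delta_8\frac{\bar\varphi^8}{T^8},\ 0.0078\,\delta_{12}\frac{\bar\varphi^{12}}{T^{12}}\right\}.}\tag{5.4}
$$

The second entry is the estimate of [3], which is now an upper bound at every $T>0$. Neither the SU(2) field nor the gradients of the Higgs field appear. In particular, (5.4) applies to sphalerons and to domain walls of any thickness.

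The bound is informative well below the electroweak scale. In the SU(2)-Higgs sector $\bar B=0$, and at $T=1$ GeV equations (4.4) and (5.4) give, in a large volume,

$$
|\mathcal F^-|/L^3<10^{-5}\ {\rm GeV}^4\approx2\times10^{-13}\,m_W^4 .\tag{5.5}
$$

The sixth-order term of [10] has a prefactor of about $1.6\times10^{-7}\,{\rm GeV}^{-2}$, and thermal coefficients of up to about $10^{-5}$ at this temperature. For fields and gradients of size $m_W$, a dimensional estimate of that term gives $0.4\ {\rm GeV}^4$. This exceeds (5.5) by more than four orders of magnitude, so the higher orders must cancel nearly all of a contribution of that size.

## 6. Conclusion

We have bounded the CKM CP violation generated by the quark loop to all orders in the derivative expansion and in all six Yukawa couplings. The representation (2.5) extracts the Jarlskog product exactly, and unitarity controls what remains. The results are (3.8) and (3.12) for evolution from the symmetric phase, and (5.4) in equilibrium.

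The enhancement anticipated in [5] exists, as (4.3) shows, but it takes time to develop. During a fast transition the inverse of the elapsed time plays the part of the temperature. The Yukawa suppression is then present without any assumption that the quarks thermalize.

The bosonic fields have been treated as classical, and diagrams with internal boson lines are not included. Our inequalities concern the CP-odd sources, and turning them into a bound on the baryon asymmetry would require control of the non-linear bosonic dynamics. They also become uninformative as $t\to\infty$ or $T\to0$, where the derivative expansion remains the appropriate tool for weak and slowly varying fields.

## Appendix A. Traces over singlet modes

For a hermitian connection on a bundle of rank $n$ over a compact manifold, Hess, Schrader and Uhlenbrock [19] proved that

$$
{\rm Tr}\,e^{s\mathbf D^2}\le n\,{\rm Tr}\,e^{s\nabla^2},\qquad s>0,
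$$

where $\nabla^2$ is the scalar Laplacian. For one singlet flavour, spin and colour give $n=6$.

The square $h_R^2$ differs from $-\mathbf D_R^2$ by the Pauli term, so $h_R^2+\bar B\ge-\mathbf D_R^2$. We use the min-max principle and the representation $y^{-2}=\int_0^\infty ds\,s\,e^{-sy}$. For $\mu>0$ this gives

$$
{\rm Tr}\,(h_R^2+\bar B+\mu^2)^{-2}\le6\sum_{\mathbf k}(\mathbf k^2+\mu^2)^{-2}=\frac{3\,\theta(\mu L)L^3}{4\pi\mu}.\tag{A.1}
$$

The last step is Poisson summation, with the Fourier transform $e^{-\mu|\mathbf x|}/(8\pi\mu)$.

For section 5, take $\mu^2=\omega^2+\bar B$ and note that

$$
\omega^4(h_R^2+\omega^2)^{-2}\le(\omega^2+2\bar B)^2\,(h_R^2+\omega^2+2\bar B)^{-2}.
$$

Since $(1+2y)^4\le(1+y)(1+3y)^3$ for $y\ge0$, it follows that

$$
\omega^4\,{\rm Tr}\,(h_R^2+\omega^2)^{-2}\le\frac{3\,\theta(|\omega|L)L^3}{4\pi}\,(\omega^2+3\bar B)^{3/2}.\tag{A.2}
$$

## Appendix B. The integrated vertex

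Let $U_R$ be the evolution generated by $h_R$, and put $Y=\varphi_R^\dagger\,pP_Q$. On one branch of the path, (3.9) equals, up to a sign,

$$
K(s,s')=\int_{s'}^sdy\;U_R(s,y)\,Y(y)\,U(y,s'),\qquad\ell=|s-s'|\le t .\tag{B.1}
$$

Clearly $\|K\|\le\bar\varphi\ell$.

The kinetic terms of the two chiralities have opposite signs, so that

$$
h_R\varphi_R^\dagger+\varphi_R^\dagger h_Q=-i\boldsymbol\sigma\cdot(\mathbf D\varphi_R)^\dagger .
$$

Using also $\varphi_R^\dagger\varphi_{R'}=|\varphi|^2\delta_{RR'}$, we find

$$
\frac d{dy}\left[U_R(s,y)\,Y\,U(y,s')\right]=U_R(s,y)\,\left(2ih_RY+C\right)\,U(y,s'),\tag{B.2}
$$

$$
C=(\partial_t\varphi_R-\boldsymbol\sigma\cdot\mathbf D\varphi_R)^\dagger\,pP_Q-i|\varphi|^2\,p\Lambda_RP_R .
$$

For the four projectors selected in section 3, (2.7) implies $\|p\Lambda_R\|\le\lambda_*$. Therefore $\|C\|\le\bar D+\lambda_*\bar\varphi^2$.

We also have

$$
h_R(s)U_R(s,y)-U_R(s,y)h_R(y)=\int_y^sdy'\;U_R(s,y')\,\dot h_R(y')\,U_R(y',y),\tag{B.3}
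$$

which has norm at most $\bar E|s-y|$. Integrating (B.2), and using (B.3) to move $h_R$ to the left, gives

$$
\|h_R(s)K\|\le\bar\varphi+\tfrac12\ell\,(\bar D+\lambda_*\bar\varphi^2)+\tfrac12\bar\varphi\bar E\ell^2\le\bar\varphi\,(1+k\ell),\tag{B.4}
$$

where $k=\frac12(\bar D/\bar\varphi+\lambda_*\bar\varphi+\bar Et)$. These steps are valid on wave functions with square-integrable gradient, a space that the evolution preserves. The bound extends to all wave functions because $h_R(s)$ is closed.

Put $\kappa=k+\sqrt{\bar B}+\mu$. The bounds on $K$ and $h_RK$ imply

$$
\left\|(h_R(s)^2+\bar B+\mu^2)^{1/2}K\right\|\le\bar\varphi\,(1+\kappa\ell).
$$

The range of $K$ lies in a single direction in family space, so (A.1) gives

$$
\|K\|_4\le\left(\frac{3\,\theta(\mu L)L^3}{4\pi\mu}\right)^{1/4}\bar\varphi\,(1+\kappa\ell).\tag{B.5}
$$

If the interval in (3.9) contains the turning point $z=t$, we split it there. The result is a sum of two operators of the form (B.1), each multiplied by a contraction. In that case (B.5) holds with $2+\kappa\ell$ in place of $1+\kappa\ell$, where $\ell=z_+-z_-$.

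This happens for at most one of the four intervals, and their total length is at most $2t$. By the inequality between arithmetic and geometric means,

$$
\prod_{j=1}^4\|K_j\|_4\le\frac{3\,\theta(\mu L)L^3}{4\pi\mu}\,\bar\varphi^4\left(\frac{5+2\kappa t}4\right)^4=\frac{3\,\theta(\mu L)L^3\tau^4}{64\pi}\,\frac{(q+\mu)^4}{\mu}.\tag{B.6}
$$

The choice $\mu=q/3$ gives (3.10).

## References

[1] M. Kobayashi and T. Maskawa, Prog. Theor. Phys. 49 (1973) 652.

[2] C. Jarlskog, Phys. Rev. Lett. 55 (1985) 1039.

[3] M. E. Shaposhnikov, Nucl. Phys. B287 (1987) 757; Nucl. Phys. B299 (1988) 797.

[4] J. García-Bellido, D. Y. Grigoriev, A. Kusenko and M. E. Shaposhnikov, Phys. Rev. D60 (1999) 123504; L. M. Krauss and M. Trodden, Phys. Rev. Lett. 83 (1999) 1502.

[5] J. Smit, *Effective CP violation in the Standard Model*, JHEP 09 (2004) 067, hep-ph/0407161.

[6] L. L. Salcedo, Eur. Phys. J. C20 (2001) 147; Eur. Phys. J. C20 (2001) 161.

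[7] A. Hernandez, T. Konstandin and M. G. Schmidt, Nucl. Phys. B812 (2009) 290, arXiv:0810.4092.

[8] C. García-Recio and L. L. Salcedo, JHEP 07 (2009) 015, arXiv:0903.5494.

[9] L. L. Salcedo, *Leading order one-loop CP and P violating effective action in the Standard Model*, arXiv:1102.2400.

[10] T. Brauner, O. Taanila, A. Tranberg and A. Vuorinen, arXiv:1110.6818; *Computing the temperature dependence of effective CP violation in the standard model*, arXiv:1208.5609.

[11] A. Tranberg, A. Hernandez, T. Konstandin and M. G. Schmidt, Phys. Lett. B690 (2010) 207, arXiv:0909.4199; A. Tranberg, arXiv:1009.2358.

[12] Z.-G. Mou, P. M. Saffin and A. Tranberg, *Ensemble fermions for electroweak dynamics and the fermion preheating temperature*, arXiv:1307.7924.

[13] E. Shuryak and I. Zahed, *CP violation during the electroweak sphaleron transitions*, arXiv:1610.05144; D. Kharzeev, E. Shuryak and I. Zahed, arXiv:1906.04080.

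[14] E. E. Jenkins and A. V. Manohar, JHEP 10 (2009) 094.

[15] J. Schwinger, J. Math. Phys. 2 (1961) 407; L. V. Keldysh, Sov. Phys. JETP 20 (1965) 1018.

[16] P. M. Saffin and A. Tranberg, *Dynamical simulations of electroweak baryogenesis with fermions*, arXiv:1111.7136.

[17] B. Simon, *Trace Ideals and Their Applications*, 2nd ed., AMS, 2005, chapters 2 and 9.

[18] A. Tranberg, J. Smit and M. Hindmarsh, *Simulations of cold electroweak baryogenesis: finite time quenches*, hep-ph/0610096.

[19] H. Hess, R. Schrader and D. A. Uhlenbrock, J. Diff. Geom. 15 (1980) 27.
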